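# A short proof of the Strauss conjecture on non-trapping asymptotically Euclidean manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yu proved small data global existence above the Strauss exponent for semilinear wave equations on non-trapping asymptotically Euclidean manifolds of dimensions 3 and 4. We give a short proof of their theorem, for the same class of data, from the basic local energy estimate. We commute vector fields with the wave equation only at the energy level, and reach lower regularity by integrating the solution once in time. Polar coordinates about two different centres remove the separate analysis near the origin. The proof needs only the decay rate $\rho>1$ for the metric, in place of $\rho>2$.

## 1. Introduction

Let $g$ be a smooth Riemannian metric on $\mathbb R^n$, $n\ge3$, such that

$$|\partial_x^\gamma(g_{ij}-\delta_{ij})|\le C_\gamma\langle x\rangle^{-\rho-|\gamma|}\ \text{ for all }\gamma,\qquad g\text{ is non-trapping}.\tag{H}$$

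Write $\Box_g=\partial_t^2-\Delta_g$, $\partial=(\partial_t,\nabla)$ and $u[t]=(u(t),\partial_tu(t))$. We study

$$\Box_gu=F(u)\ \text{ on }\mathbb R_+\times\mathbb R^n,\qquad u[0]=\mathbf f=(u_0,u_1).\tag{1}$$

The letter $Z$ denotes any of the spatial vector fields $\partial_i$ and $\Omega_{ij}=x_i\partial_j-x_j\partial_i$, and $Z^\alpha$ denotes a product of $|\alpha|$ of them. Put

$$\|f\|_{\dot H^s_k}^2=\sum_{|\alpha|\le k}\|Z^\alpha f\|_{\dot H^s}^2,\qquad \mathcal E^s_k=\dot H^s_k\times\dot H^{s-1}_k,\qquad s_d=\frac12-\frac1p,\qquad s_c=\frac n2-\frac2{p-1}.$$

The Strauss exponent $p_c$ is the positive root of $(n-1)p^2-(n+1)p-2=0$. The condition $p_c<p<1+\frac4{n-1}$ is equivalent to $s_d<s_c<\frac12$.

**Theorem 1.** *Assume (H) with $\rho>1$. Let $p_c<p<1+\frac4{n-1}$ and $s_d<s<s_c$. Suppose that one of the following holds.*

*(a) $n\in\{3,4\}$, $k=2$, $F\in C^2$, and $|F^{(j)}(u)|\lesssim|u|^{p-j}$ for $j=0,1,2$ and small $|u|$.*

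*(b) $n=3$, $k=1$, $F\in C^1$, and $|F^{(j)}(u)|\lesssim|u|^{p-j}$ for $j=0,1$ and all $u$.*

*Then there is $\delta>0$ such that, whenever $\|\mathbf f\|_{\mathcal E^s_k}<\delta$, problem (1) has a global solution with $u[\cdot]\in C([0,\infty);\mathcal E^s_k)$ and $\sup_t\|u[t]\|_{\mathcal E^s_k}\lesssim\|\mathbf f\|_{\mathcal E^s_k}$.*

This contains both parts of the main theorem of Wang and Yu [WY, Theorem 1.1], who assume $\rho>2$ in case (a).

### Previous results

For the Euclidean metric, global existence is due to John [J] for $n=3$ and to Georgiev, Lindblad and Sogge [GLS] in general. Fang and Wang [FW] and Hidano, Metcalfe, Smith, Sogge and Zhou [HMSSZ] found a robust scheme for $n\le4$. One interpolates a local energy estimate with a trace inequality to get a weighted Strichartz estimate, and then bounds the nonlinearity by the dual trace inequality. We keep this scheme.

Under (H), Sogge and Wang [SW] treated $n=3$ with a radial metric. The obstacle for general metrics is to commute rotations with $\Box_g$ below the energy regularity. There have been two approaches to it.

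* Wang and Yu [WY] estimate the commutators in weighted Sobolev spaces of negative fractional order. Their linear estimate takes eight lemmas and four propositions. It uses the higher order estimates of [SW], weighted comparisons of $\nabla$ with the square root of the Laplacian, duality, the Christ–Kiselev lemma and the fractional Leibniz rule. Their duality argument is also used in [LMSTW].
* Metcalfe and Wang [MW] (see also [LW]) cut off to a neighbourhood of infinity. There they absorb the commutators using the frequency-localized local energy estimates of Metcalfe and Tataru [MT]. They cover much more general space-times, including $\rho>1$, but require the data to lie also in $H^3\times H^2$.

Both approaches need a second family of linear and nonlinear estimates for a compact region. A recent multiplier proof [AMW] treats the Euclidean Laplacian on $\mathbb R^3$ with damping, for smooth compactly supported data.

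### What is new

The main contribution is the proof, which rests on two observations.

1. **No fractional commutator estimate is needed.** A linear wave with data in $\mathcal E^0_k$ is the time derivative of a linear wave with data in $\mathcal E^1_k$, and $\partial_t$ commutes with $Z$ and with spatial weights. So the energy-level estimate gives the $L^2$-level estimate, vector fields included. The weighted Strichartz estimate then follows from Hölder's inequality and geometric series.
2. **No interior region is needed.** The exteriors of two disjoint balls cover $\mathbb R^n$, and rotations about any point are linear combinations of the fields $Z$. So a single norm closes the iteration, in cases (a) and (b) at once.

As far as I know, case (a) with $1<\rho\le2$ is also new for this class of data. Section 6, which is not needed for Theorem 1, recovers the lifespan theorem of [WY] by the same argument.

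Integrating in time to obtain $L^2$ bounds is a device of Morawetz [M]. Trading space derivatives for time derivatives by ellipticity, as we do in Section 3, is standard in obstacle problems; see [KSS].

### The quoted estimate

Besides textbook facts (the Hardy, Sobolev and trace inequalities, Lax–Milgram, interior elliptic regularity, and well-posedness of the linear wave equation), we use one result. It is the local energy estimate of Bony and Häfner [BH], in the form given in [SW, Theorem 1.2].

**Theorem A.** *Assume (H) with $\rho>0$, and let $\mu>\frac12$. For $v\in C_c^\infty([0,T]\times\mathbb R^n)$,*

$$\|\langle x\rangle^{-\mu}\partial v\|_{L^2_{t,x}}+\|\langle x\rangle^{-\mu-1}v\|_{L^2_{t,x}}\le C\Big(\|\partial v(0)\|_{L^2}+\|\langle x\rangle^{\mu}\Box_gv\|_{L^2_{t,x}}\Big),$$

*where the norms are over $[0,T]\times\mathbb R^n$ and $C$ is independent of $T$.*

This is the only place where non-trapping is used. It involves neither the fields $Z$ nor fractional regularity, and it is also the starting point of the earlier proofs in this setting. Every estimate involving $Z$ is proved below.

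## 2. Preliminaries

From now on $\rho>1$. In Sections 2–4, $k\ge0$ is any integer.

Let $1=\sum_{\lambda\in2^{\mathbb Z}}\Pi_\lambda$ be a Euclidean Littlewood–Paley decomposition with smooth radial symbols. Each $\Pi_\lambda$ commutes with each $Z$. Hence, for $s,s'\in[0,1]$,

$$\|\mathbf f\|^2_{\mathcal E^s_k}\simeq\sum_\lambda\|\Pi_\lambda\mathbf f\|^2_{\mathcal E^s_k},\qquad\|\Pi_\lambda\mathbf f\|_{\mathcal E^{s'}_k}\simeq\lambda^{s'-s}\|\Pi_\lambda\mathbf f\|_{\mathcal E^s_k}.\tag{2}$$

Schwartz functions, and therefore $C_c^\infty$ functions, are dense in $\dot H^s_k$ for $|s|\le1$. To see this, keep finitely many dyadic pieces and multiply by $\chi(\epsilon x)$, where $\widehat\chi\in C_c^\infty$, $\chi(0)=1$ and $\epsilon\to0$.

Write

$$\Delta_g=m^{-1}L,\qquad m=\sqrt{\det g},\qquad L=\partial_i\,mg^{ij}\partial_j.$$

Let $\mathcal C$ be the class of smooth functions $b$ with $|\partial_x^\gamma b|\lesssim\langle x\rangle^{-\rho-|\gamma|}$ for all $\gamma$. Let $\mathcal B$ be the class of operators $\partial_ib^{ij}\partial_j$ with $b^{ij}\in\mathcal C$. Then $m^{\pm1}-1\in\mathcal C$ and $L-\Delta\in\mathcal B$.

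Each $Z$ maps $\mathcal C$ to itself, and $[Z,\partial_i]$ is a constant vector field. Hence $[Z,\mathcal B]\subset\mathcal B$. Since $[Z,\Delta]=0$, also $[Z,L]\in\mathcal B$. By induction we have the operator identities

$$Z^\alpha m=mZ^\alpha+\sum_{|\beta|<|\alpha|}b_{\alpha\beta}Z^\beta,\qquad Z^\alpha L=LZ^\alpha+\sum_{|\beta|<|\alpha|}B_{\alpha\beta}Z^\beta,\tag{3}$$

with $b_{\alpha\beta}\in\mathcal C$ and $B_{\alpha\beta}\in\mathcal B$. Identities of the same form hold for $m^{-1}$ in place of $m$, and for any $B\in\mathcal B$ in place of $L$.

**Lemma 2.** *The map $\Delta_g:\dot H^1_k\to\dot H^{-1}_k$ is an isomorphism.*

*Proof.* By Hardy's inequality, multiplication by $b\in\mathcal C$ is bounded on $\dot H^1$, and so on its dual $\dot H^{-1}$. By (3), $m^{\pm1}$ are bounded on $\dot H^{-1}_k$. It therefore suffices to treat $L$.

Being in divergence form, $L$ and every $B\in\mathcal B$ are bounded from $\dot H^1$ to $\dot H^{-1}$. By (3) they are bounded from $\dot H^1_k$ to $\dot H^{-1}_k$. For $k=0$, $L$ is invertible by Lax–Milgram.

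Let $k\ge1$, $h\in\dot H^{-1}_k$ and $f=L^{-1}h$. We first check that $Zf\in\dot H^1$. Let $U_\theta$ be composition with the flow of $Z$. This flow consists of rigid motions, so $U_\theta$ is an isometry of $\dot H^{\pm1}$. On test functions $\frac d{d\theta}U_\theta LU_{-\theta}=U_\theta[Z,L]U_{-\theta}$, so $\|[U_\theta,L]\|_{\dot H^1\to\dot H^{-1}}\lesssim|\theta|$. Thus

$$L(U_\theta f-f)=(U_\theta h-h)-[U_\theta,L]f=O(\theta)\quad\text{in }\dot H^{-1}.$$

The difference quotients $(U_\theta f-f)/\theta$ are therefore bounded in $\dot H^1$, and $Zf\in\dot H^1$.

It follows that $Zf=L^{-1}(Zh-[Z,L]f)$. The case $k-1$ of the lemma bounds first $f$ and then $Zf$ in $\dot H^1_{k-1}$ by $C\|h\|_{\dot H^{-1}_k}$. This completes the induction. ∎

## 3. Linear waves at regularity one and zero

Space-time norms are now over $\mathbb R_+\times\mathbb R^n$.

**Proposition 3.** *Let $1<2\mu\le\rho$, and let $\Box_gu=0$ with Schwartz data $\mathbf f$. Then, for $j=0$ and $j=1$,*

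$$\sup_t\|u[t]\|_{\mathcal E^j_k}+\sum_{|\alpha|\le k}\|\langle x\rangle^{-\mu-j}Z^\alpha u\|_{L^2_{t,x}}\lesssim\|\mathbf f\|_{\mathcal E^j_k}.\tag{4}$$

*Proof.* Put $N(v)=\|\langle x\rangle^{-\mu}v\|_{L^2_{t,x}}$ and

$$\|v\|_{LE}=\|\partial v\|_{L^\infty_tL^2_x}+N(\partial v)+N(\langle x\rangle^{-1}v).$$

Let $v$ be smooth, with compact support on bounded time intervals. The energy identity bounds $\|\partial v\|^2_{L^\infty_tL^2_x}$ by a multiple of $\|\partial v(0)\|_{L^2}^2+N(\partial_tv)\|\langle x\rangle^\mu\Box_gv\|_{L^2_{t,x}}$. With Theorem A this gives

$$\|v\|_{LE}\lesssim\|\partial v(0)\|_{L^2}+\|\langle x\rangle^\mu\Box_gv\|_{L^2_{t,x}}.\tag{5}$$

Next apply the interior $H^2$ estimate for $L$ to $v(t)$ minus its mean over the ball $B(z,2)$. By Poincaré's inequality,

$$\|\nabla^2v\|_{L^2(B(z,1))}\lesssim\|Lv\|_{L^2(B(z,2))}+\|\nabla v\|_{L^2(B(z,2))}$$

uniformly in $z$. Square this, multiply by $\langle z\rangle^{-2\mu}$, and integrate in $z$ and $t$. The result is

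$$N(\nabla^2v)\lesssim N(Lv)+N(\nabla v).\tag{6}$$

*Step 1: $j=1$.* We show that every solution of $\Box_gu=0$ with data in $\mathcal E^1_k$ satisfies

$$\sum_{|\alpha|\le k}\|Z^\alpha u\|_{LE}\lesssim\|u[0]\|_{\mathcal E^1_k}.\tag{7}$$

This contains (4) for $j=1$. (Estimates of this type also appear in [BH, SW].) By density we may take $C_c^\infty$ data, with $\|u[0]\|_{\mathcal E^1_k}=1$. The case $k=0$ is (5). Let $k\ge1$ and assume (7) for $k-1$.

Apply $Z^\alpha$ to $m\partial_t^2u-Lu=0$ and use (3). This gives

$$|\Box_gZ^\alpha u|\lesssim\langle x\rangle^{-\rho}D_{|\alpha|},\qquad D_l:=\sum_{|\beta|<l}\Big(|\partial_t^2Z^\beta u|+|\nabla Z^\beta u|+|\nabla^2Z^\beta u|\Big).\tag{8}$$

Since $\mu-\rho\le-\mu$, estimate (7) follows from (5) once we know that $N(D_k)\lesssim1$.

The function $\partial_tu$ is also a solution. By (3), its data $(u_1,\Delta_gu_0)$ have norm $\lesssim1$ in $\mathcal E^1_{k-1}$. The induction hypothesis, applied to $\partial_tu$ and to $u$, gives

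$$N(\partial_t^2Z^\beta u)+N(\nabla Z^\beta u)\lesssim1\qquad(|\beta|\le k-1).$$

Each $\partial_i$ is one of the fields $Z$, so this implies $N(D_{k-1})\lesssim1$. The only terms of $D_k$ still to be bounded are $\nabla^2Z^\beta u$ with $|\beta|=k-1$. For these, (8) gives $|LZ^\beta u|\lesssim|\partial_t^2Z^\beta u|+D_{k-1}$, so (6) gives $N(\nabla^2Z^\beta u)\lesssim1$. This proves (7).

*Step 2: $j=0$.* Set

$$w(t)=\Delta_g^{-1}u_1+\int_0^tu(\tau)\,d\tau.$$

Then $\partial_tw=u$ and $\Delta_gw=u_1+\int_0^t\partial_\tau^2u\,d\tau=\partial_tu$. So $\Box_gw=0$, and $w[0]=(\Delta_g^{-1}u_1,u_0)$. By (7) and Lemma 2,

$$\sum_{|\alpha|\le k}\|Z^\alpha w\|_{LE}\lesssim\|w[0]\|_{\mathcal E^1_k}\lesssim\|\mathbf f\|_{\mathcal E^0_k}.$$

The left side controls $N(Z^\alpha u)=N(\partial_tZ^\alpha w)$. By Lemma 2 it also controls the $\mathcal E^0_k$ norm of $u[t]=(\partial_tw(t),\Delta_gw(t))$. ∎

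## 4. The weighted estimate

Let $n,p,s$ be as in Theorem 1. In particular $p>2$ and $0<s<\frac12$. Since $s<s_c$,

$$\kappa:=(p-1)\Big(\frac n2-s\Big)-1=1+(p-1)(s_c-s)\tag{9}$$

is larger than $1$. Fix $\mu$ with $1<2\mu<\min(\rho,\kappa)$.

We use polar coordinates $x=y+r\omega$ about the two centres $y=\pm e_1$, always with $r\ge1$. The two regions $\{|x\mp e_1|\ge1\}$ cover $\mathbb R^n$. We write $\|v\|_{L^q_\omega}$ for the $L^q(\mathbb S^{n-1})$ norm of $\omega\mapsto v(y+r\omega)$, regarded as a function of $(y,r)$. Define

$$\int h\,d\sigma=\sum_{y=\pm e_1}\int_1^\infty h(y,r)\,r^{\frac n2-s}\,dr,$$

$$\|v\|_{X_0}=\Big(\int_0^\infty\!\!\int\|v(t)\|_{L^2_\omega}^p\,d\sigma\,dt\Big)^{1/p},\qquad\|v\|_{X_k}=\sum_{|\alpha|\le k}\|Z^\alpha v\|_{X_0}.$$

The space $X_0$ embeds in $L^p_tL^2_{\rm loc}(\mathbb R^n)$. It is a closed subspace of $L^p(d\sigma\,dt;L^2(\mathbb S^{n-1}))$, and so it is reflexive.

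**Proposition 4.** *If $\Box_gu=0$ with Schwartz data $\mathbf f$, then*

$$\sup_t\|u[t]\|_{\mathcal E^s_k}+\|u\|_{X_k}\lesssim\|\mathbf f\|_{\mathcal E^s_k}.$$

*Proof.* Let $u_\lambda$ be the solution with data $\Pi_\lambda\mathbf f$, and put $c_\lambda=\|\Pi_\lambda\mathbf f\|_{\mathcal E^s_k}$. Normalize so that $\sum c_\lambda^2=1$. By (4), $u[t]=\sum_\lambda u_\lambda[t]$ in $\mathcal E^0_k\cap\mathcal E^1_k$.

By (2) and the two cases of (4),

$$\|\Pi_\nu u_\lambda[t]\|_{\mathcal E^s_k}\lesssim\min\big((\nu/\lambda)^s,(\lambda/\nu)^{1-s}\big)\,c_\lambda.$$

Young's inequality for sequences then gives $\|u[t]\|_{\mathcal E^s_k}\lesssim1$.

For the $X_k$ norm, fix $|\alpha|\le k$, a centre $y$, and a dyadic $R\ge1$. On $Q_R=\{(t,r):t\ge0,\ R\le r\le2R\}$ put

$$\phi=R^{\frac{n-1}2}\|Z^\alpha u(t)\|_{L^2_\omega},\qquad\phi_\lambda=R^{\frac{n-1}2}\|Z^\alpha u_\lambda(t)\|_{L^2_\omega},$$

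so that $\phi\le\sum_\lambda\phi_\lambda$. In this region $\langle x\rangle\lesssim R$. Hence (2) and the two cases of (4) give

$$\|\phi_\lambda\|_{L^2(Q_R)}\lesssim R^\mu\min(1,\lambda R)\,\lambda^{-s}c_\lambda.\tag{10}$$

For $v\in H^1$, integrating $\partial_r|v|^2$ from $r$ to $\infty$ shows that $r^{n-1}\|v\|^2_{L^2_\omega}\le2\|v\|_{L^2}\|\nabla v\|_{L^2}$. So (2) and (4) also give

$$\|\phi_\lambda\|_{L^\infty(Q_R)}\lesssim\lambda^{\frac12-s}c_\lambda.\tag{11}$$

Now use $\|\phi_\lambda\|_{L^p}\le\|\phi_\lambda\|_{L^2}^{2/p}\|\phi_\lambda\|_{L^\infty}^{1-2/p}$ and $c_\lambda\le1$ to get

$$\|\phi\|_{L^p(Q_R)}\lesssim R^{\frac{2\mu}p}\sum_\lambda\min(1,\lambda R)^{\frac2p}\lambda^{s_d-s}\lesssim R^{\frac{2\mu}p+s-s_d}.$$

The sum converges geometrically on both sides of $\lambda=1/R$ because $0<s-s_d<1/p$. Since $p\big(s-s_d-\frac{n-1}2\big)=1-p\big(\frac n2-s\big)$, we conclude that

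$$\iint_{Q_R}\|Z^\alpha u\|^p_{L^2_\omega}\,r^{\frac n2-s}\,dr\,dt\lesssim R^{2\mu-\kappa}.\tag{12}$$

This is summable over dyadic $R\ge1$ because $2\mu<\kappa$. ∎

By density, the propagator $W(t):\mathbf f\mapsto u[t]$ extends to $\mathcal E^s_k$, and Proposition 4 holds for all data in that space. The extension is strongly continuous in $t$, since this is clear for $C_c^\infty$ data.

For $G\in L^1_t\dot H^{s-1}_k$, the problem $\Box_gv=G$, $v[0]=\mathbf f$ is solved by

$$v[t]=W(t)\mathbf f+\int_0^tW(t-\tau)(0,G(\tau))\,d\tau,$$

which is continuous in $t$ with values in $\mathcal E^s_k$. Minkowski's inequality and Proposition 4 give, for every $k\ge0$,

$$\sup_t\|v[t]\|_{\mathcal E^s_k}+\|v\|_{X_k}\lesssim\|\mathbf f\|_{\mathcal E^s_k}+\|G\|_{L^1_t\dot H^{s-1}_k}.\tag{13}$$

## 5. Proof of Theorem 1

Now let $k$ and $F$ be as in (a) or (b). In case (a), multiply $F$ by a smooth cutoff that equals $1$ near $0$ and has small support. We remove this cutoff at the end. In both cases we then have $|F^{(j)}(u)|\lesssim|u|^{p-j}$ for all $u$ and all $j\le k$.

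**Lemma 5.** *For $u,v\in X_k$,*

$$\|F(u)\|_{L^1_t\dot H^{s-1}_k}\lesssim\|u\|_{X_k}^p,\qquad\|F(u)-F(v)\|_{L^1_t\dot H^{s-1}}\lesssim\big(\|u\|_{X_k}+\|v\|_{X_k}\big)^{p-1}\|u-v\|_{X_0}.$$

*Proof.* Since $\frac12<1-s<\frac n2$, there is $q>2$ with $\|\psi\|_{L^q(\mathbb S^{n-1})}\lesssim\|\psi\|_{\dot H^{1-s}}$. For frequencies $|\xi|\ge1$ this is the trace theorem $H^{1-s}(\mathbb R^n)\to H^{1/2-s}(\mathbb S^{n-1})\subset L^q(\mathbb S^{n-1})$. The part with $|\xi|\le1$ is bounded pointwise by Cauchy–Schwarz.

Translating and rescaling, we get $\|\psi\|_{L^q_\omega}\lesssim r^{1-s-n/2}\|\psi\|_{\dot H^{1-s}}$. Because the two exterior regions cover $\mathbb R^n$,

$$\int_{\mathbb R^n}|G\psi|\,dx\le\sum_{y=\pm e_1}\int_1^\infty\|G\|_{L^{q'}_\omega}\|\psi\|_{L^q_\omega}\,r^{n-1}dr\lesssim\|\psi\|_{\dot H^{1-s}}\int\|G\|_{L^{q'}_\omega}\,d\sigma.$$

Thus, with $q'<2$,

$$\|G\|_{\dot H^{s-1}}\lesssim\int\|G\|_{L^{q'}_\omega}\,d\sigma.\tag{14}$$

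For almost every $t$ we have $u(t)\in H^k_{\rm loc}$. The chain rule applies: in case (a) $F\in C^2_c$, and in case (b) $u(t)\in L^6_{\rm loc}$ and $p<3$. For $|\alpha|\le k$ it gives

$$|Z^\alpha F(u)|\lesssim|u|^{p-1}|Z^\alpha u|+\mathbf 1_{|\alpha|=2}\,|u|^{p-2}\sum_Z|Zu|^2.$$

Put $M_u=\sum_{|\alpha|\le k}\|Z^\alpha u\|_{L^2_\omega}$. The rotation fields about $y$ are $\Omega_{ij}-y_i\partial_j+y_j\partial_i$. They are constant linear combinations of the $Z$, and they act on $u(y+r\omega)$ as the standard rotations of $\mathbb S^{n-1}$. Sobolev's inequality on the sphere therefore gives, for almost every $(t,r)$,

* in case (a), $\|u\|_{L^\infty_\omega}+\|Zu\|_{L^4_\omega}\lesssim M_u$, since $n-1\le3$;
* in case (b), $\|u\|_{L^a_\omega}\lesssim M_u$ for every $a<\infty$, since $n-1=2$.

As $q'<2$, Hölder's inequality yields in both cases

$$\|Z^\alpha F(u)\|_{L^{q'}_\omega}\lesssim M_u^p,\qquad\|F(u)-F(v)\|_{L^{q'}_\omega}\lesssim(M_u+M_v)^{p-1}\|u-v\|_{L^2_\omega}.$$

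For the second bound we used $|F(u)-F(v)|\lesssim(|u|+|v|)^{p-1}|u-v|$. Insert these bounds in (14) and integrate in $t$. Since $\|M_u\|_{L^p(d\sigma\,dt)}\le\|u\|_{X_k}$, Hölder's inequality finishes the proof. ∎

*Proof of Theorem 1.* Let $\varepsilon=\|\mathbf f\|_{\mathcal E^s_k}$. For $u\in X_k$, let $\Phi u$ be the solution of $\Box_g\Phi u=F(u)$ with data $\mathbf f$. By Lemma 5 and (13), used at orders $k$ and $0$,

$$\sup_t\|(\Phi u)[t]\|_{\mathcal E^s_k}+\|\Phi u\|_{X_k}\le C_0\big(\varepsilon+\|u\|^p_{X_k}\big),$$

$$\|\Phi u-\Phi v\|_{X_0}\le C_0\big(\|u\|_{X_k}+\|v\|_{X_k}\big)^{p-1}\|u-v\|_{X_0}.$$

The ball $\{\|u\|_{X_k}\le2C_0\varepsilon\}$ is closed in $X_0$. Indeed, if a sequence $u^{(l)}$ in the ball converges to $u$ in $X_0$, then reflexivity gives $Z^\alpha u^{(l)}\rightharpoonup Z^\alpha u$ in $X_0$ for $|\alpha|\le k$, and norms are weakly lower semicontinuous.

For small $\varepsilon$, $\Phi$ maps this ball to itself and is a contraction in the metric of $X_0$. Its fixed point $u$ solves (1), and satisfies $u[\cdot]\in C([0,\infty);\mathcal E^s_k)$ and $\sup_t\|u[t]\|_{\mathcal E^s_k}\le2C_0\varepsilon$.

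Finally, in case (a) we have $s<\frac n2<s+2$, so

$$\|u(t)\|_{L^\infty}\lesssim\|u(t)\|_{\dot H^s}+\|\nabla^2u(t)\|_{\dot H^s}\lesssim\varepsilon.$$

For small $\varepsilon$ the cutoff equals $1$ on the range of $u$. Hence $u$ solves the original equation. ∎

## 6. A by-product: the subcritical lifespan

**Theorem 6.** *Assume (H) with $n=3$ and $\rho>1$. Let $2\le p<p_c$ and $s_d\le s<\frac12$, so that the number $\kappa$ in (9) lies in $(0,1)$. Let $k$ and $F$ be as in (a) or (b), and let $\eta>0$. There is $c>0$ such that, if $\varepsilon$ is small and $\|\mathbf f\|_{\mathcal E^s_k}\le\varepsilon$, then (1) has a solution with $u[\cdot]\in C([0,T];\mathcal E^s_k)$, where*

$$T=c\,\varepsilon^{-\frac{p-1}{1-\kappa}+\eta}.$$

At $s=s_d$ the exponent is $\frac{p(p-1)}{p^2-2p-1}+\eta$, as in [WY, Theorem 1.2]. For more regular data, Wang [W] has removed the loss $\eta$.

*Proof.* Restrict all norms to $0\le t\le T$ with $T\ge1$, and take $1<2\mu\le\rho$. For a linear wave, (4) and Hardy's inequality give

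$$\|\langle x\rangle^{-j}Z^\alpha u\|_{L^2_{t,x}}\lesssim T^{1/2}\|\mathbf f\|_{\mathcal E^j_k}\qquad(j=0,1).$$

So (10) holds with $A=\min(R^\mu,T^{1/2})$ in place of $R^\mu$. We claim that (12) holds with right side $A^2R^{-\kappa}$.

For $s>s_d$ the proof is unchanged. For $s=s_d$ the claim says that $\|\phi\|_{L^p}^p\lesssim A^2$. If $p=2$, this follows from the $j=0$ estimates applied to $u$ itself. If $p>2$, then (11) gives $\sum_{\lambda<\nu}\phi_\lambda\le C\nu^{1/p}$ for dyadic $\nu$. By Chebyshev's inequality, the modified (10), and Young's inequality,

$$\|\phi\|_{L^p}^p\lesssim\sum_\nu\nu\,\big|\{\phi>2C\nu^{1/p}\}\big|\lesssim\sum_\nu\nu^{2s_d}\Big\|\sum_{\lambda\ge\nu}\phi_\lambda\Big\|_{L^2}^2\lesssim A^2\sum_\nu\Big(\sum_{\lambda\ge\nu}(\nu/\lambda)^{s_d}c_\lambda\Big)^2\lesssim A^2.$$

This proves the claim.

Summing in $R$ gives $\|u\|_{X_k}\lesssim K^{1/p}\|\mathbf f\|_{\mathcal E^s_k}$ with $K=T^{1-\kappa/(2\mu)}$. The bound for $\|u[t]\|_{\mathcal E^s_k}$ is unchanged; when $s=0$ it is (4). The proofs of Lemma 5 and of the $L^\infty$ bound also apply without change.

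The argument of Section 5 now works in a ball of radius $CK^{1/p}\varepsilon$, provided $K\varepsilon^{p-1}$ is small. This allows $T=c\,\varepsilon^{-(p-1)/(1-\kappa/(2\mu))}$. Take $\mu$ close enough to $\frac12$. ∎
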